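# Spectrally Optimal Decompositions of Trigonometric Polynomials with Applications to Multivariate Subdivision Schemes

Claude

*Autonomous unpublished manuscript*

**Abstract.** The decomposition of a multivariate mask which defines its difference scheme is not unique, and the spectral radius of the difference scheme depends on the choice. This radius is bounded below by the restricted spectral radius. We prove that the bound is attained, by one decomposition for all $\ell_p$, $1\le p\le\infty$. This holds for every dilation matrix, every matrix mask and every difference operator through which the mask factors, provided that the bound is not zero. A zero bound can be approached, but need not be attained. For scalar masks we give an explicit construction which retains all the properties of the decompositions of Dyn and Skopina. With these decompositions their sufficient condition for convergence becomes necessary as well. The same is true of their condition for $C^1$-convergence with an isotropic dilation matrix.

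MSC 41A30, 42C40, 65D17

## 1. Introduction

This paper concerns decompositions of the form
$$G(x)A(x)=T(x)G(M^*x),$$
where $M$ is a $d\times d$ dilation matrix and $A,G,T$ are matrices of trigonometric polynomials. Here $A$ is the mask of a subdivision scheme $S_A$, $G$ is the symbol of a difference operator, and $T$ is the mask of a difference scheme. Dyn and Skopina [9, Theorems 9, 10] constructed such decompositions for scalar masks satisfying zero-conditions and for differences of any order. They deduced sufficient conditions for convergence and smoothness in terms of the norms $\|S_T^k\|_\infty$, which can be read off the coefficients of the iterated masks.

For $d=1$ conditions of this kind are also necessary. For $d>1$ the matrix $T$ is not unique, and the test may fail for a convergent scheme. An example in Section 5 shows that this happens with the matrix produced by Algorithm 1 of [9]. We prove that $T$ can always be chosen so that the test loses nothing.

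The sufficient condition for convergence goes back to [8]. The known necessary and sufficient conditions use either a joint spectral radius [7], [10], or the *restricted* spectral radius, for which $S_T$ is applied only to sequences of differences [2], [4], [13]. These two quantities coincide [3], [6]. The closest result to ours is due to Charina and Dahl [5]. For each $k$ they find a difference mask of the power $S_A^k$, with dilation $M^k$, whose $\ell_\infty$ operator norm equals the restricted norm. These masks depend on $k$, and they show that iterating an optimal mask need not give an optimal one. So their result provides a contractive difference scheme for some power of a convergent scheme. We obtain one difference scheme for $S_A$ itself, whose spectral radius is exactly the restricted one, for all $p$ at once.

The paper is arranged as follows. Section 2 fixes the notation. In Section 3 we introduce spectral radii localized at invariant subsets of the torus, and show how to localize a mask by a scalar factor.

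Section 4 contains the main results. Theorem 7 adds spectral optimality to the decomposition theorem of [9], and its proof yields an algorithm. Theorem 8 treats arbitrary $A$ and $G$. Its proof gives no bound for the degree of $T$.

In Section 5 we characterize convergence for arbitrary dilation matrices, and $C^s$-convergence for isotropic ones, by ordinary norms of difference schemes.

## 2. Notation and preliminary information

Let $M$ be an integer $d\times d$ matrix with all eigenvalues of modulus greater than one. Put $m=|\det M|$, and let $\theta<1$ be the spectral radius of $M^{-1}$. An asterisk denotes the conjugate transpose, $|A|$ is the sum of the moduli of the entries of $A$, and $A^{[n]}$ is the $n$-th Kronecker power. For a multi-index $\beta$ we write $[\beta]=\beta_1+\dots+\beta_d$.

Functions are defined on $\mathbb T^d=\mathbb R^d/\mathbb Z^d$. "Smooth" means $C^\infty$, and "near $X$" means in a neighborhood of $X$. A *trigonometric matrix* is a matrix of trigonometric polynomials. Set
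$$e_\alpha(x)=e^{2\pi i(\alpha,x)},\qquad z_j=e^{2\pi ix_j},\qquad \Delta=(1-z_1,\dots,1-z_d)^T,$$
$$\mu x=M^*x,\qquad \sigma f=f\circ\mu,\qquad T^{(k)}=T\,\sigma T\cdots\sigma^{k-1}T .$$

Every smooth matrix function $f=\sum\widehat f(\alpha)e_\alpha$ has the polyphase representation $f=\sum_\gamma e_\gamma\,\sigma^kf_\gamma$, where $\gamma$ runs over $\mathbb Z^d\cap M^k[0,1)^d$. Put
$$\|f\|=\sum_\alpha|\widehat f(\alpha)|,\qquad \|f\|_{k,p}=\Big(\sum_\gamma\|f_\gamma\|^p\Big)^{1/p},$$
with the maximum for $p=\infty$. Then $\|f\|_{0,p}=\|f\|_{k,1}=\|f\|$, and
$$\|f\,\sigma^kg\|_{k+l,p}\le\|f\|_{k,p}\|g\|_{l,p},\tag{1}$$
$$\|f\|_{k,q}\le\|f\|_{k,p}\le m^{k(1/p-1/q)}\|f\|_{k,q},\qquad p\le q.\tag{2}$$
Indeed, for $k=0$ inequality (1) holds because multiplication by $e_\alpha$ preserves the norms. The general case follows from $(f\sigma^kg)_\gamma=f_\gamma g$.

For a square matrix $T$ let
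$$\rho_p(T)=\lim_{k\to\infty}\|T^{(k)}\|_{k,p}^{1/k}=\inf_k\|T^{(k)}\|_{k,p}^{1/k}.$$
We shall use the inequality
$$\rho_p\begin{pmatrix}E_1&H\\0&E_2\end{pmatrix}\le\max\{\rho_p(E_1),\rho_p(E_2)\}.\tag{3}$$
It follows from (1), since the upper right block of the $k$-th iterate is $\sum_{j<k}E_1^{(j)}\,\sigma^jH\,\sigma^{j+1}E_2^{(k-1-j)}$.

The subdivision operator with a trigonometric mask $T$ is $(S_Tf)_\alpha=\sum_\beta\widehat T(\alpha-M\beta)f_\beta$. Its $k$-th power has mask $T^{(k)}$ and dilation $M^k$. The frequencies of $T^{(k)}$ lie in $M^k\Omega$ for a fixed bounded set $\Omega$, so each class modulo $M^k$ contains boundedly many of them. Hence $\|T^{(k)}\|_{k,p}$, the $\ell_p$ norm of the coefficients of $T^{(k)}$ and the norm of $S_T^k$ on $\ell_p$ are equivalent, uniformly in $k$. Thus $\rho_p(T)$ is the ordinary spectral radius of $S_T$ on $\ell_p$.

By a *decomposition* we mean an identity between trigonometric matrices
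$$GA=T\,\sigma G,\tag{4}$$
with $A$ and $T$ square. If $\nabla_G$ denotes convolution with the coefficients of $G$, it says that $\nabla_GS_A=S_T\nabla_G$. We write $\nabla^n$ for $\nabla_G$ with $G=\Delta^{[n]}$. Since $GA^{(k)}=T^{(k)}\sigma^kG$, the *restricted spectral radius*
$$\rho_p(A|G)=\limsup_{k\to\infty}\|GA^{(k)}\|_{k,p}^{1/k}$$
satisfies $\rho_p(A|G)\le\rho_p(T)$ for every $T$ in (4). Lemma 1(a) below shows that this definition agrees with the usual one, through the norms of $S_T^k$ on the range of $\nabla_G$.

As in [9], $\mathcal Z^n$ is the ideal of trigonometric polynomials whose derivatives of orders $0,\dots,n$ vanish at all non-zero points of $\ker\mu$, and $\mathcal Z^{-1}$ consists of all trigonometric polynomials. The following statement is [9, Proposition 7 and Theorem 9], applied to each entry.

**Proposition A.** *If the entries of a square trigonometric matrix $R$ are in $\mathcal Z^n$, $n\ge0$, then there is a trigonometric matrix $R'$ with entries in $\mathcal Z^{n-1}$ such that*
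$$(I\otimes\Delta)R=R'\,\sigma(I\otimes\Delta),\qquad R'(0)=R(0)\otimes M^{*-1}.$$

If $R$ has real coefficients, we may replace the coefficients of $R'$ by their real parts. We also need the implication
$$f\in\mathcal Z^{n-1},\quad f(x)=O(|x|^n)\ \text{ as }x\to0\quad\Longrightarrow\quad f=q\,\sigma\Delta^{[n]},\tag{5}$$
where $q$ is a trigonometric row. Indeed, the formula $e_\gamma(x)f_\gamma(\mu x)=m^{-1}\sum_{\omega\in\ker\mu}e_{-\gamma}(\omega)f(x+\omega)$ shows that each polyphase component is $O(|x|^n)$. It remains to apply Taylor's formula to it at $z=(1,\dots,1)$.

## 3. Auxiliary results

**Lemma 1.** *Let $G$ be a trigonometric matrix.*

*(a) For each bounded $\Omega\subset\mathbb R^d$ there is a constant $C$ with the following property. If $f=U\sigma^kG$, with $U$ trigonometric, has its frequencies in $M^k\Omega$, then $f=E\,\sigma^kG$ with $E$ trigonometric and $\|E\|_{k,p}\le C\|f\|_{k,p}$.*

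*(b) There is a trigonometric matrix $B$ with $BG=0$ such that every trigonometric $H$ with $H\sigma^kG=0$ has the form $H'\sigma^kB$, with $H'$ trigonometric. If $G$ has real coefficients, $B$ can be taken with real coefficients.*

**Proof.** (a) We have $f_\gamma=U_\gamma G$, and the frequencies of $f_\gamma$ lie in $\Omega-[0,1)^d$. So the rows of all $f_\gamma$ belong to one finite-dimensional subspace of the range of the map $v\mapsto vG$ on trigonometric rows. Define $E_\gamma$ by means of a fixed linear right inverse on this subspace.

(b) The ring of trigonometric polynomials is Noetherian. Take as the rows of $B$ finitely many generators of the module $\{v:vG=0\}$, and note that $H_\gamma G=0$ for all $\gamma$. In the real case, split the coefficients of the generators into real and imaginary parts. $\Diamond$

We now localize the spectral radius. Let $X\subset\mathbb T^d$ be closed, with $\mu X\subset X$. Let $T,B$ be smooth matrices such that $BT=U\sigma B$ near $X$ for some smooth $U$. Call a smooth matrix $E$ *$k$-admissible* for $(T,B,X)$ if
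$$BT^{(k)}=E\,\sigma^kB\quad\text{near }X.\tag{6}$$
For instance, $U^{(k)}$ is $k$-admissible. Let $\nu_k$ be the infimum of $\|E\|_{k,p}$ over all such $E$. If $E$ is $k$-admissible and $E'$ is $l$-admissible, then $E\sigma^kE'$ is $(k+l)$-admissible. Hence $\nu_{k+l}\le\nu_k\nu_l$, and we may set
$$r_p(T,B,X)=\lim_{k\to\infty}\nu_k^{1/k}=\inf_k\nu_k^{1/k}.$$
Define $r_p^0(T,B,X)\le r_p(T,B,X)$ in the same way, but with (6) required only *on* $X$. Both numbers increase with $X$ and vanish for $X=\emptyset$. Both are raised to the power $l$ when $M,T$ are replaced by $M^l,T^{(l)}$. We omit $X$ when $X=\mathbb T^d$, so that $r_p(T,I)=\rho_p(T)$.

**Lemma 2.** *(a) If $B'=PB$ and $B=P'B'$ near $X$, with smooth $P,P'$, then $r_p(T,B',X)=r_p(T,B,X)$. For a smooth scalar $g$ we have $r_p(gT,B,X)\le\|g\|\,r_p(T,B,X)$.*

*(b) For a decomposition (4) we have $r_p(A,G)=\rho_p(A|G)$. Moreover, $\rho_p(A|G)^k\le C\|GA^{(k)}\|_{k,p}$ for all $k$.*

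*(c) Let $r_p(T,B,X)<\lambda$. If $BT'=U'\sigma B$ near $X$ and $\|U'-U\|$ is small enough, then $r_p(T',B,X)<\lambda$. The same holds for $r^0_p$.*

*(d) If a block triangular matrix with square diagonal blocks $E_1,E_2$ is $l$-admissible, then $r_p(T,B,X)^l\le\max_i\|E_i\|_{l,p}$.*

**Proof.** (a) Replace an admissible $E$ by $PE\,\sigma^kP'$, respectively by $g^{(k)}E$.

(b) By (1) and Lemma 1(a), $\|GA^{(k)}\|_{k,p}\le\|G\|\nu_k$ and $\nu_k\le C\|GA^{(k)}\|_{k,p}$.

(c) Fix $k$ and an admissible $E$ with $\|E\|_{k,p}<\lambda^k$. Then $E+U'^{(k)}-U^{(k)}$ is admissible for $T'$, and it is close to $E$. The argument for $r_p^0$ is identical.

(d) Iterate the matrix and use (3) for the dilation $M^l$. $\Diamond$

By a *coset* we mean a translate of a closed connected subgroup of $\mathbb T^d$. The next lemma is a classical fact on absolutely convergent Fourier series.

**Lemma 3.** *Let $Y$ be a finite union of cosets. There is $C\ge1$ such that every neighborhood of $Y$ contains the support of a smooth function $w$ with $0\le w\le1$, $w=1$ near $Y$ and $\|w\|\le C$. If $Y=-Y$, then $w$ can be taken even. If $Y$ is a single coset and $f$ is a trigonometric polynomial vanishing on $Y$, then $\|fw\|$ can be made arbitrarily small.*

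**Proof.** A translation and a unimodular change of variables preserve $\|\cdot\|$ and bring a coset to the form $x_1=\dots=x_c=0$. Let $\psi\in C_0^\infty(\mathbb R)$, $0\le\psi\le1$, $\psi=1$ near $0$. The periodization $\psi_\delta$ of $\psi(\cdot/\delta)$ has Fourier coefficients $\delta\widehat\psi(\delta n)$. Hence $\|\psi_\delta\|=O(1)$ and $\|(1-z)\psi_\delta\|=O(\delta)$ as $\delta\to0$. Take $w=\prod_{j\le c}\psi_\delta(x_j)$, and write $f=\sum_{j\le c}(1-z_j)f_j$ with trigonometric $f_j$.

For a union take $w=1-\prod_i(1-w_i)$. In the symmetric case use a symmetric neighborhood and average $w(x)$ with $w(-x)$. $\Diamond$

The following lemma rests on a known property of subvarieties invariant under an isogeny (compare [11, Lemme 10], [12]). We include a proof of the case we need.

**Lemma 4.** *Let $Z\subset\mathbb T^d$ be the set of common zeros of some trigonometric polynomials. For all large $n$ the set*
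$$Y=\mu^n\big(Z\cap\mu^{-1}Z\cap\dots\cap\mu^{-n}Z\big)\subset Z\tag{7}$$
*is a finite, possibly empty, union of cosets which are permuted by $\mu$.*

**Proof.** In the variables $z$, the map $\mu$ extends to a finite endomorphism of the group $\mathbb G=(\mathbb C\setminus\{0\})^d$, and $\mu^{-1}\mathbb T^d=\mathbb T^d$. Let $\mathcal V\subset\mathbb G$ be the complex zero set of the given polynomials. The algebraic sets $\bigcap_{j\le n}\mu^{-j}\mathcal V$ decrease, so they stabilize at a set $\mathcal W$ with $\mu\mathcal W\subset\mathcal W$. The algebraic sets $\mu^n\mathcal W$ also decrease, and they stabilize at a set $\mathcal Y$ with $\mu\mathcal Y=\mathcal Y$. For large $n$ we have $Y=\mathcal Y\cap\mathbb T^d$. The map $\mu$ permutes the irreducible components of $\mathcal Y$. After passing to a power of $\mu$, it suffices to show that an irreducible variety $\mathcal C$ with $\mu\mathcal C=\mathcal C$ is a translate of an algebraic subgroup.

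The stabilizer $\mathcal H=\{y:y\mathcal C=\mathcal C\}$ satisfies $\mu\mathcal H\subset\mathcal H$. The quotient $\mathbb G/\mathcal H$ is an algebraic torus whose characters form an $M$-invariant sublattice of $\mathbb Z^d$. Passing to this quotient, we may assume that $\mathcal H$ is trivial, and we must show that $\mathcal C$ is a point.

For $1\ne y\in\ker\mu$, the set $\mathcal C\cap y\mathcal C$ is a proper subvariety of $\mathcal C$. So $\mu:\mathcal C\to\mathcal C$ is generically injective, hence birational. Therefore $\sigma$ is an automorphism of the group $\mathcal F$ of non-zero rational functions on $\mathcal C$ modulo constants. This group is free abelian, since it embeds in the group of divisors of a normal projective model of $\mathcal C$.

Let $\Gamma\subset\mathcal F$ consist of the elements some positive power of which is the class of a character. Then $\Gamma$ is free of finite rank and $\sigma\Gamma=\Gamma$, so $\det\sigma|_\Gamma=\pm1$. On the other hand, $\Gamma\otimes\mathbb Q$ is spanned by characters, so all eigenvalues of $\sigma|_\Gamma$ have modulus greater than one. Hence $\Gamma$ is trivial. All characters are then constant on $\mathcal C$, and $\mathcal C$ is a point. $\Diamond$

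The constant $C$ of Lemma 3 cannot be paid at every subdivision step. We remove it by averaging, a device reminiscent of the construction of quasicentral approximate units in [1].

**Lemma 5.** *Let $Y$ be a finite union of cosets with $\mu Y\subset Y$, and let $\eta>0$. Every neighborhood of $Y$ contains the support of a smooth function $g\ge0$ with $g=1$ near $Y$ and $\rho_1(g)\le1+\eta$. If $Y=-Y$, then $g$ can be taken even.*

**Proof.** Fix $n$. Choose successively functions $w_1,w_2,\dots$ as in Lemma 3, supported in the given neighborhood, so that
$$\sigma^jw_q=1\ \text{ on }\operatorname{supp}w_{q'}\qquad(q<q',\ 0\le j<n).$$
This is possible because $\sigma^jw_q=1$ near $Y$. Put $g=(w_1+\dots+w_Q)/Q$. Then $g^{(n)}$ is the mean of the products $\prod_{j=1}^n\sigma^{j-1}w_{q_j}$ over all $(q_1,\dots,q_n)\in\{1,\dots,Q\}^n$.

Consider a tuple with distinct entries, and call $j$ a record if $q_j>q_i$ for all $i<j$. If $j$ is not a record, there is a record $i<j$ with $q_i>q_j$. Then the $j$-th factor equals one on the support of the $i$-th factor and can be dropped. So the norm of the product is at most $C^R$, where $R$ is the number of records.

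In a random ordering the events "$j$ is a record" are independent and have probabilities $1/j$. The proportion of tuples with a repeated entry tends to zero as $Q\to\infty$, and their products have norm at most $C^n$. Hence, for large $Q$,
$$\rho_1(g)^n\le\|g^{(n)}\|\le2\prod_{j=1}^n\Big(1+\frac{C-1}j\Big)\le2(en)^{C-1}.$$
It remains to take $n$ large. $\Diamond$

**Lemma 6.** *Let $Z$ and $Y$ be as in Lemma 4, and let $BT=U\sigma B$ on $\mathbb T^d$, with smooth $B,T,U$. Suppose that $r_p(T,B,Y)<\lambda_p$ for all $p$ in a finite set $\Pi$. Then there is a smooth positive function $g$ such that*
$$g=1\ \text{ near }Z,\qquad r_p(gT,B)<\lambda_p\quad(p\in\Pi).$$
*If $Z=-Z$, then $g$ can be taken even.*

**Proof.** For each $p\in\Pi$ choose $l$ and $E$ with $\|E\|_{l,p}<\lambda_p^l$ and $BT^{(l)}=E\sigma^lB$ on a neighborhood $\mathcal O$ of $Y$. We may take $\mathcal O$ independent of $p$. Let $g_0$ be given by Lemma 5, with support in $\mathcal O$. If $g_0^{(lj)}(x)\ne0$, then $x,\mu^lx,\dots,\mu^{l(j-1)}x\in\mathcal O$. Therefore, on the whole torus,
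$$B(g_0T)^{(lj)}=g_0^{(lj)}\,E\,\sigma^lE\cdots\sigma^{l(j-1)}E\;\sigma^{lj}B.$$
Thus $r_p(g_0T,B)\le(1+\eta)\|E\|_{l,p}^{1/l}<\lambda_p$ if $\eta$ is small. By Lemma 2(c), these strict bounds persist for $g_1=\tau+(1-\tau)g_0$ with a small $\tau>0$. The function $f=\log g_1$ is smooth and vanishes on an open set $\mathcal O'\supset Y$.

We now correct $g_1$ near $Z$ without changing the radii. By (7) and compactness, there is a neighborhood $\mathcal O''$ of $Z$ such that $x,\mu x,\dots,\mu^nx\in\mathcal O''$ implies $\mu^nx\in\mathcal O'$. Let $\chi$ be smooth, real, supported in $\mathcal O''$ and equal to one near $Z$. Then $\chi^{(n+1)}\sigma^nf=0$. Hence the function
$$u=\sum_{j=0}^{n-1}\chi^{(j+1)}\sigma^jf$$
satisfies $u=\chi\cdot(f+\sigma u)$. So $g=\exp(f+\sigma u-u)$ equals one near $Z$.

Since $g^{(k)}=e^{-u}g_1^{(k)}\sigma^k(e^u)$, a $k$-admissible matrix $E$ for $g_1T$ gives the $k$-admissible matrix $e^{-u}E\,\sigma^k(e^u)$ for $gT$. By (1), $r_p(gT,B)\le r_p(g_1T,B)$. If $Z=-Z$, then $Y=-Y$, and we take $g_0$ and $\chi$ even. $\Diamond$

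## 4. Decomposition of masks

We first consider the setting of [9], where the construction is explicit and does not depend on Section 3. Then we turn to arbitrary decompositions.

### 4.1 The case of a scalar mask $t\in\mathcal Z^{N-1}$

**Theorem 7.** *Let $N\ge1$ and $t\in\mathcal Z^{N-1}$. There exist $d^n\times d^n$ trigonometric matrices $T_n$, $n=0,\dots,N$, with $T_0=t$ and with entries in $\mathcal Z^{N-n-1}$, such that for $n=1,\dots,N$*
$$(I\otimes\Delta)T_{n-1}=T_n\,\sigma(I\otimes\Delta),\qquad \Delta^{[n]}t=T_n\,\sigma\Delta^{[n]},\qquad T_n(0)=t(0)(M^{*-1})^{[n]},\tag{8}$$
*and*
$$\rho_p(T_n)=\rho_p(t|\Delta^{[n]})\qquad\text{for all }1\le p\le\infty.\tag{9}$$
*If $t$ has real coefficients, then so have the $T_n$.*

**Proof.** We may assume $t\ne0$. We shall build a reference mask whose difference schemes have small radii, and attach $t$ to it by corrections of rank one.

*A lower bound.* We claim that there is $c>0$, with $c\ge|t(0)|$, such that
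$$\rho_p(t|\Delta^{[n]})\ge c\,m^{1/p-1}\theta^n\qquad\text{for all }n,p.\tag{10}$$
Let $t(0)\ne0$. There is $\eta>0$ such that
$$\prod_{j=1}^k|t(M^{*-j}\xi)|\ge\tfrac12|t(0)|^k\qquad(|\xi|\le\eta,\ k\ge1).\tag{11}$$
Choose $\xi$ with $|\xi|=\eta$ and $|M^{*-k}\xi|\ge\eta\theta^k$. At the point $M^{*-k}\xi$ the modulus of $\Delta^{[n]}t^{(k)}$ is at least a positive constant times $\theta^{nk}|t(0)|^k$. By (2), it is at most $m^{k(1-1/p)}\|\Delta^{[n]}t^{(k)}\|_{k,p}$. This gives (10) with $c=|t(0)|$.

If $t(0)=0$, we use the Mahler measure $\mathcal M(t)=\exp\int_{\mathbb T^d}\log|t|>0$. By Jensen's inequality,
$$\|\Delta^{[n]}t^{(k)}\|_{k,2}\ge\|(1-z_1)^nt^{(k)}\|_{L_2}\ge\mathcal M(t)^k.\tag{12}$$
So, by (2), inequality (10) holds with $c=m^{-1/2}\mathcal M(t)$.

*The reference mask.* Let $h=m^{-1}\sum e_\gamma$, where $\gamma$ runs over a set of representatives of $\mathbb Z^d/M\mathbb Z^d$. Then $h\in\mathcal Z^0$, $h(0)=1$ and $\|h^{(k)}\|_{k,p}=m^{k(1/p-1)}$. Starting with $R_0=h^{N+1}\in\mathcal Z^N$, Proposition A gives successively matrices $R_1,\dots,R_{N+1}$. The entries of $R_n$ are in $\mathcal Z^{N-n}$, and $R_n(0)=(M^{*-1})^{[n]}$.

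Write $R=R_{N+1}$. Since $R(0)$ has spectral radius $\theta^{N+1}$, we can fix $k$ with
$$|R(0)^k|\le\tfrac12\theta^{(N+1/2)k}.\tag{13}$$
The matrix $H=R^{(k)}-R(0)^kh^{(k)}$ vanishes at $0$, so $H=\sum_j(1-z_j)H_j$ with trigonometric $H_j$. Let
$$g=\prod_{j=1}^d\Big(\frac{1+z_j}2\Big)^L.$$
Then $\|g\|=1$, and $\|(1-z_j)g\|=2^{1-L}\binom L{\lfloor L/2\rfloor}\to0$ as $L\to\infty$. Fix $L$ with
$$\|gH\|\le\tfrac12m^{-k}\theta^{(N+1/2)k}.\tag{14}$$
We have $\|(gR)^{(k)}\|_{k,p}\le|R(0)^k|m^{k(1/p-1)}+\|gH\|$, and therefore
$$\rho_p(gR)\le m^{1/p-1}\theta^{N+1/2}.\tag{15}$$

Next we match the derivatives of $t$ at the origin. Write
$$\frac t{gR_0}=\sum_{[\beta]<N}c_\beta(2\pi ix)^\beta+O(|x|^N).$$
Truncating the expansion of $(\log z)^\beta$ at $z=(1,\dots,1)$ gives a trigonometric polynomial $u_\beta=(2\pi ix)^\beta+O(|x|^N)$. For $K\in\mathbb N$ put
$$u(x)=t(0)+\sum_{0<[\beta]<N}c_\beta K^{-[\beta]}u_\beta(Kx).\tag{16}$$
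Then $ugR_0-t=O(|x|^N)$, and $\|u\|\to|t(0)|$ as $K\to\infty$. Fix $K$ with $\|u\|\le c\,\theta^{-1/2}$, and set $\widetilde T_n=ugR_n$. By (15),
$$\rho_p(\widetilde T_{N+1})\le c\,m^{1/p-1}\theta^N.$$

For $n\le N$ the entries of $\widetilde T_n-h\widetilde T_n(0)$ are in $\mathcal Z^0$ and vanish at $0$. By (5), there is a trigonometric matrix $F_n$ such that
$$\begin{pmatrix}I\\I\otimes\Delta\end{pmatrix}\widetilde T_n=\begin{pmatrix}h\widetilde T_n(0)&F_n\\0&\widetilde T_{n+1}\end{pmatrix}\sigma\begin{pmatrix}I\\I\otimes\Delta\end{pmatrix}.$$
Iterating this identity and using (3), we get
$$\rho_p(\widetilde T_n)\le\max\{|t(0)|m^{1/p-1}\theta^n,\ \rho_p(\widetilde T_{n+1})\}.$$
Downward induction and (10) now give
$$\rho_p(\widetilde T_n)\le c\,m^{1/p-1}\theta^n\le\rho_p(t|\Delta^{[n]}),\qquad n\le N.\tag{17}$$

*The correction.* By (5), $t-\widetilde T_0=q_N\,\sigma\Delta^{[N]}$ for a trigonometric row $q_N$. Define
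$$q_{n-1}=q_n\,\sigma(I\otimes\Delta),\qquad T_n=\widetilde T_n+\Delta^{[n]}q_n.\tag{18}$$
Then $T_0=t$. The entries of $q_n$ are in $\mathcal Z^{N-n-1}$, since $\sigma\Delta$ vanishes on $\ker\mu$. Hence so are the entries of $T_n$. Relations (8) follow from the corresponding relations for $\widetilde T_n$, from $(I\otimes\Delta)\Delta^{[n-1]}=\Delta^{[n]}$ and from $\Delta(0)=0$.

Finally, telescoping and the identity $T_n^{(j)}\sigma^j\Delta^{[n]}=\Delta^{[n]}t^{(j)}$ give
$$T_n^{(l)}=\widetilde T_n^{(l)}+\sum_{j=0}^{l-1}\Delta^{[n]}t^{(j)}\;\sigma^jq_n\;\sigma^{j+1}\widetilde T_n^{(l-1-j)}.$$
By (1) and (17), $\rho_p(T_n)\le\rho_p(t|\Delta^{[n]})$. The reverse inequality holds for any decomposition. All steps preserve real coefficients. $\Diamond$

The proof amounts to the following procedure.

**ALGORITHM**

**Input:** $t\in\mathcal Z^{N-1}$ with $t(0)\ne0$.

**Output:** matrices $T_1,\dots,T_N$ satisfying (8) and (9).

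**Step 1.** Compute $R_1,\dots,R_{N+1}$ from $R_0=h^{N+1}$ by the algorithms of [9].

**Step 2.** Increase $k$ until (13) holds, and then $L$ until (14) holds.

**Step 3.** Form $u$ by (16), increasing $K$ until $\|u\|\le|t(0)|\theta^{-1/2}$. Put $\widetilde T_n=ugR_n$.

**Step 4.** Find $q_N$ from the polyphase components of $t-\widetilde T_0$, and apply (18).

Steps 1 and 2 depend only on $M$ and $N$. For $N=1$ we have $u=t(0)$, so $T_1$ can be chosen to depend linearly on $t$. If, moreover, $M=2I$, then Steps 1–3 may be replaced by
$$\widetilde T_0=t(0)\prod_{j=1}^d\Big(\frac{1+z_j}2\Big)^2,\qquad \widetilde T_1=\operatorname{diag}\Big(\frac{\widetilde T_0}{1+z_j}\Big)_{j=1}^d.$$
Indeed, each diagonal entry has norm $\|\cdot\|_{1,p}$ equal to $\frac12|t(0)|m^{1/p-1}$, so (17) holds for $n=1$.

### 4.2 The general case

**Theorem 8.** *Let $M$ be any dilation matrix, and let $A,G,T_0$ be any trigonometric matrices with $GA=T_0\,\sigma G$.*

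*(a) If $\rho_\infty(A|G)>0$, then there is a trigonometric matrix $T$ such that*
$$GA=T\,\sigma G\qquad\text{and}\qquad\rho_p(T)=\rho_p(A|G)\quad\text{for all }1\le p\le\infty.$$

*(b) If $\rho_\infty(A|G)=0$, then for every $\varepsilon>0$ there is a trigonometric matrix $T$ such that $GA=T\sigma G$ and $\rho_p(T)<\varepsilon$ for all $p$.*

*In both cases $T=PT_0$ with a trigonometric matrix $P$. In particular, if the entries of $T_0$ are in $\mathcal Z^n$, then so are those of $T$. If $A,G,T_0$ have real coefficients, then so has $T$.*

Fix $B$ as in Lemma 1(b). For any decomposition (4) we have $BT\,\sigma G=BGA=0$. Hence $BT=U\sigma B$ with a trigonometric matrix $U$. The proof of the theorem consists in making $r_p(T,B)$ smaller than $\rho_p(A|G)$. The factor $\theta$ in the next lemma leaves the room needed for this.

**Lemma 9.** *Let (4) be a decomposition, and put $\rho=\rho_p(A|G)$.*

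*(a) If $X$ is closed and $\mu X\subset X$, then $r_p(T,I,X)\le\max\{\rho,\ r_p(T,B,X)\}$.*

*(b) If $Y$ is a finite union of cosets permuted by $\mu$, then $r_p(T,B,Y)\le\max\{\theta\rho,\ r_p^0(T,B,Y)\}$.*

**Proof.** (a) Let $\lambda$ exceed the right-hand side, and let $l$ be large. By Lemma 1(a),
$$T^{(l)}\sigma^lG=GA^{(l)}=E_1\sigma^lG$$
with $E_1$ trigonometric and $\|E_1\|_{l,p}\le\lambda^l$. By Lemma 1(b), $T^{(l)}=E_1+H\sigma^lB$. Also $BT^{(l)}=E_2\sigma^lB$ near $X$, with $\|E_2\|_{l,p}\le\lambda^l$. So the matrix $\left(\begin{smallmatrix}E_1&H\\0&E_2\end{smallmatrix}\right)$ is $l$-admissible for $(T,\binom IB,X)$. Lemma 2(a),(d) gives $r_p(T,I,X)\le\lambda$.

(b) Replacing $M,A,T$ by $M^l,A^{(l)},T^{(l)}$ raises all quantities to the power $l$. So we may assume that $\mu$ maps each of the cosets onto itself.

Let $Y=Y'\cup Y''$, where $Y'$ and $Y''$ are unions of some of the cosets, and let $E',E''$ be $k$-admissible for $Y',Y''$. Take $w$ from Lemma 3 for $Y'$, supported where (6) holds for $E'$. Then $wE'+(1-w)E''$ is $k$-admissible for $Y$. The bound for $\|w\|$ does not depend on $k$, so the radius $r_p$ for $Y$ is the larger of the radii for $Y'$ and $Y''$. Hence we may assume that $Y$ is a single coset. We may also assume $Y\ne\mathbb T^d$, since otherwise $r_p=r_p^0$.

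Fix $y\in Y$, and let $\Lambda\subset\mathbb Z^d$ be the lattice of those $\alpha$ for which $e_\alpha$ is constant on $Y$. Then $M\Lambda\subset\Lambda$. Let $\alpha_1,\dots,\alpha_c$ be a basis of $\Lambda$. Let $\xi$ be a smooth column whose $i$-th entry, near $Y$, is the representative of $(\alpha_i,x-y)$ modulo $1$ that is close to zero. The entries of $\xi$ are coordinates transversal to $Y$. Since $\mu y\in Y$, we have $\sigma\xi=W\xi$ near $Y$, where $W$ is the transpose of the matrix of $M|_\Lambda$. The spectral radius of $W^{-1}$ is at most $\theta$.

Put $\widetilde B=\binom B{\xi\otimes I}$. We shall prove that
$$r_p(T,B,Y)\le r_p(T,\widetilde B,Y)\le\max\{r_p^0(T,B,Y),\ \theta\,r_p(T,I,Y)\}.\tag{19}$$
Together with (a), this bounds $r_p(T,B,Y)$ by the largest of $r_p^0(T,B,Y)$, $\theta\rho$ and $\theta r_p(T,B,Y)$. Since $\theta<1$, statement (b) follows.

To prove the second inequality in (19), let $BT^{(l)}=E_1\sigma^lB$ on $Y$, and let $T^{(l)}=E$ near $Y$. By Taylor's formula, a smooth function vanishing on $Y$ is, near $Y$, a combination with smooth coefficients of the entries of $\xi=W^{-l}\sigma^l\xi$. So, for some smooth $H$,
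$$\widetilde BT^{(l)}=\begin{pmatrix}E_1&H\\0&W^{-l}\otimes E\end{pmatrix}\sigma^l\widetilde B\qquad\text{near }Y.$$
Apply Lemma 2(d), take the infimum over $E_1$ and $E$, and let $l\to\infty$.

To prove the first inequality, we pass to a decomposition on the whole torus, where Lemma 2(b) applies. Let $a$ be the column with entries $a_i=1-e_{\alpha_i}(\cdot-y)$, and put $B'=\binom B{a\otimes I}$. Near $Y$ the quotients $a_i/\xi_i$ are smooth and non-zero. Hence $r_p(T,B',Y)=r_p(T,\widetilde B,Y)$ by Lemma 2(a).

Let $b$ be the mean of the functions $e_\gamma(\cdot-y)$ over a set of representatives $\gamma$ of $\Lambda/M\Lambda$. Then $\|b\|=1$ and $b=1$ on $Y$. Adding $\alpha_i$ permutes the classes modulo $M\Lambda$. Therefore $a_ib$ is a combination, with trigonometric coefficients, of the functions
$$1-e_{M\beta}(\cdot-y)=\sigma\big(1-e_\beta(\cdot-y)\big),\qquad\beta\in\Lambda,$$
and hence of $\sigma a_1,\dots,\sigma a_c$. Consequently $B'\,bT=U'\sigma B'$ on $\mathbb T^d$, with $U'$ trigonometric.

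Let $\lambda>r_p(T,B',Y)$ and $0<\eta<1/2$. By Lemma 2(a), $r_p(bT,B',Y)<\lambda$. Lemma 6 with $Z=Y$ gives a smooth $g$, equal to one near $Y$, with $r_p(gbT,B')<\lambda$. By Lemma 2(c), there is a trigonometric polynomial $g'$ with $\|g-g'\|<\eta$ and $r_p(g'bT,B')<\lambda$. Since $B$ is a submatrix of $B'$, Lemma 2(b) yields
$$r_p(g'bT,B)=\rho_p(g'bT|B)\le\rho_p(g'bT|B')<\lambda.$$
Choose $w$ in Lemma 3 with $\|(1-b)w\|<\eta$, and put $v=(g-g')b+(1-b)w$. Then $\|v\|<2\eta$, and $T=(1-v)^{-1}g'bT$ near $Y$. By Lemma 2(a), $r_p(T,B,Y)\le\lambda/(1-2\eta)$. Since $\lambda$ and $\eta$ were arbitrary, (19) is proved. $\Diamond$

**Proof of Theorem 8.** Choose $\kappa>1$ with $\kappa^3\theta<1$. Choose a finite set $\Pi\subset[1,\infty]$ such that for each $p$ some $q\in\Pi$ satisfies $m^{|1/p-1/q|}\le\kappa$. For $q\in\Pi$ put $\lambda_q=\kappa\theta\rho_q(A|G)$ in case (a), and $\lambda_q=\varepsilon/\kappa$ in case (b). By (2), in both cases $\lambda_q>\theta\rho_q(A|G)$.

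Let $\mathcal T$ be the set of matrices $(I-FB)T_0$ with trigonometric $F$. Since $BG=0$, all of them satisfy (4). The set $\mathcal T$ is stable under further left multiplications by such matrices $I-FB$.

For $i\ge-1$ let
$$Z_i=\{x\in\mathbb T^d:\operatorname{rank}B(x)\le i\},$$
and let $Y_i\subset Z_i$ be given by Lemma 4. We prove by induction on $i$ that there is $T\in\mathcal T$ with
$$r_q(T,B,Y_i)<\lambda_q,\qquad q\in\Pi.\tag{20}$$
For $i=-1$ the set $Y_i$ is empty, and we take $T=T_0$.

Suppose that $T\in\mathcal T$ satisfies (20) for $i-1$, and write $BT=U\sigma B$. By Lemma 6, there is a smooth $g$, equal to one near $Z_{i-1}$, with $r_q(gT,B)<\lambda_q$ for $q\in\Pi$. On the compact set $Z_i\cap\operatorname{supp}(1-g)$ the rank of $B$ is exactly $i$. So the non-zero eigenvalues of $B^*B$ on this set lie in a compact interval $J\subset(0,\infty)$.

Take a real $\psi\in C_0^\infty(\mathbb R)$ with $\psi(\tau)=1/\tau$ on $J$, and put
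$$F=(1-g)\,\psi(B^*B)B^*,\qquad T'=(I-FB)T.$$
The matrix $F$ is smooth, as is seen from $\psi(B^*B)=\int\widehat\psi(\tau)e^{2\pi i\tau B^*B}d\tau$. On $Z_i$ we have $BFB=(1-g)B$, and so $BT'=gU\sigma B$ there. Since $Y_i\subset Z_i$ and $\mu Y_i\subset Y_i$, it follows that
$$BT'^{(k)}=(gU)^{(k)}\sigma^kB=B(gT)^{(k)}\qquad\text{on }Y_i.$$
Hence $r_q^0(T',B,Y_i)\le r_q(gT,B)<\lambda_q$.

For any smooth $F$ we have $B(I-FB)T=(I-BF)U\,\sigma B$ on the whole torus. So, by Lemma 2(c), the inequalities $r_q^0(T',B,Y_i)<\lambda_q$ persist when $F$ is replaced by a sufficiently long partial sum of its Fourier series. After this replacement $T'\in\mathcal T$, and Lemma 9(b) gives (20) for $T'$. The induction is complete.

For large $i$ we have $Y_i=Z_i=\mathbb T^d$. Let $T$ be the corresponding matrix. Given $p$, take $q\in\Pi$ as above. By (2) and (20), $r_p(T,B)<\kappa\lambda_q$. In case (a),
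$$\kappa\lambda_q\le\kappa^3\theta\rho_p(A|G)<\rho_p(A|G),$$
and in case (b), $\kappa\lambda_q=\varepsilon$. Lemma 9(a) with $X=\mathbb T^d$ now gives both statements.

If the data have real coefficients, we take $B$ with real coefficients. Then $Z_i=-Z_i$, and $g$ can be taken even. So $F(-x)=\overline{F(x)}$, which means that $F$ has real coefficients at each step. $\Diamond$

**Remark.** In case (b) the value zero need not be attained. Let $d=2$, $M=2I$, $t=(1-z_1)(1+z_2)$, and
$$A=\begin{pmatrix}0&t\\0&0\end{pmatrix},\qquad G=\begin{pmatrix}1+z_1&1-z_1\\1-z_1^2&z_1^2-1\\1-z_2&z_2-1\end{pmatrix}.$$
The rows $G_i$ of $G$ satisfy
$$(1-z_1)G_1-G_2=(0,\,2-2z_1),\qquad(1-z_2)G_1-(1+z_1)G_3=(0,\,2-2z_2).$$
Each row of $GA$ is a multiple of $(0,1-z_1^2)$ or of $(0,1-z_2^2)$, so a decomposition (4) exists. Since $A^{(2)}=0$, we have $\rho_p(A|G)=0$.

Here we may take $B=(0,\,1-z_2,\,z_1^2-1)$, and any $T$ in (4) satisfies $BT=U\sigma B$ with a scalar $U$. If $U=0$, then the third row of $T$ equals $(1-z_2)v$ for a trigonometric row $v$, and $v\,\sigma G=(0,t)$. This is impossible at $z=(-1,1)$, where $t=4$ and the second column of $\sigma G$ vanishes. So $U\ne0$. Applying the argument of (12) to $BT^{(k)}=U^{(k)}\sigma^kB$, we get $\rho_2(T)\ge\mathcal M(U)>0$. By (2), $\rho_p(T)>0$ for all $p$.

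## 5. Subdivision schemes

By Theorem 8, for every $\lambda>0$ the inequality $\rho_p(A|G)<\lambda$ holds if and only if some decomposition (4) satisfies $\|S_T^L\|_p<\lambda^L$ for some $L$. So the restricted criteria for vector schemes in [3], [4] can be stated with ordinary operator norms. We give the details for real scalar masks, where the matrices of Theorem 7 can be used.

### 5.1 Convergence

The scheme $S_t$ is *uniformly convergent* if for each $f\in\ell_\infty$ there is a continuous function $F_0$ with $\|S_t^kf-F_0(M^{-k}\cdot)\|_\infty\to0$, and $F_0\not\equiv0$ for some $f$. It is well known that this forces $t\in\mathcal Z^0$ and $t(0)=m$ (see [9, Section 6.3]). Theorem 13′ of [9] states that these two conditions imply uniform convergence if $\|S_T^k\|_\infty\to0$ for some $T$ with $\Delta t=T\sigma\Delta$.

**Theorem 10.** *Let $M$ be any dilation matrix, $t\in\mathcal Z^0$ and $t(0)=m$. Let $T_1$ be given by Theorem 7. Then $S_t$ is uniformly convergent if and only if $\|S_{T_1}^k\|_\infty\to0$.*

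**Proof.** Sufficiency is the theorem just quoted. Conversely, let $S_t$ converge, and let $f$ be the unit impulse at the origin. Its limit $F_0$ has compact support, so it is uniformly continuous. Hence $\|\nabla S_t^kf\|_\infty\to0$, that is, $\|\Delta t^{(k)}\|_{k,\infty}\to0$. By Lemma 2(b), $\rho_\infty(t|\Delta)<1$. By (9), $\rho_\infty(T_1)<1$. $\Diamond$

**Example.** Let $d=2$, $M=2I$ and $t=\frac12(1+z_2)(z_1^{-1}+1+z_1+z_2)$. Algorithm 1 of [9], with the digits $\{0,1\}^2$, gives
$$T=\frac12\begin{pmatrix}z_1^{-1}(1+z_1)(1+z_2)&z_1-1\\z_1^{-1}(1-z_2^2)&1+2z_1+z_2\end{pmatrix}.$$
For $B=(1-z_2,\ z_1-1)$ we find $BT=\sigma B$. So $BT^{(k)}=\sigma^kB$, and $\rho_\infty(T)\ge1$. Nevertheless $S_t$ converges. Indeed, $\Delta t=T'\sigma\Delta$ also holds for
$$T'=\frac12\begin{pmatrix}z_1^{-1}(1+z_1)(1+z_2)&z_1-1\\0&z_1^{-1}+1+z_1+z_2\end{pmatrix}.$$
The diagonal entries satisfy $\|T'_{11}\|_{1,\infty}=1/2$ and $\|(T'_{22})^{(2)}\|_{2,\infty}=3/4$, so $\rho_\infty(T')<1$ by (3).

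### 5.2 Smoothness

Now let $M$ be *isotropic*, that is, $\sup_k|M^k||M^{-k}|<\infty$. Then $|M^{\pm k}|$ is comparable to $\theta^{\mp k}$. Put
$$f_{n,k}=(M^{*k})^{[n]}\,\nabla^nS_t^kf.$$
A uniformly convergent scheme $S_t$ is called *$C^s$-convergent* if for each $f\in\ell_\infty$ and each $n\le s$ there is a continuous vector-valued function $F_n$ with
$$\|f_{n,k}-F_n(M^{-k}\cdot)\|_\infty\to0.\tag{21}$$
For $s=1$ this is the convergence of the normalized difference scheme considered in [9].

The limits of such a scheme are in $C^s$. To see this, multiply the identity $f_{n,k}=(I\otimes M^{*k})\nabla f_{n-1,k}$ by $m^{-k}\psi(M^{-k}\cdot)$, where $\psi$ is a test function, and sum by parts. The error in replacing the differences of $\psi$ by its gradient is $O(|M^k||M^{-k}|^2)=o(1)$. So the components of $F_n$ are the first partial derivatives of those of $F_{n-1}$.

**Theorem 11.** *Let $M$ be isotropic and $s\ge1$. The scheme $S_t$ is $C^s$-convergent if and only if $t\in\mathcal Z^s$, $t(0)=m$, and the matrix $T_{s+1}$ given by Theorem 7 with $N=s+1$ satisfies*
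$$\|M^{*L}\|_\infty^s\,\|S_{T_{s+1}}^L\|_\infty<1\quad\text{for some }L\in\mathbb N.\tag{22}$$

For $s=1$, condition (22) is the sufficient condition of [9, Theorem 17], with $T=T_1$ and $Q=T_2$.

**Proof.** Condition (22) is equivalent to $\rho_\infty(T_{s+1})<\theta^s$.

Let $S_t$ be $C^s$-convergent. Then $t(0)=m$. For the unit impulse $f$, the function $F_s$ has compact support, so $\|\nabla f_{s,k}\|_\infty\to0$. Therefore
$$\|\Delta^{[s+1]}t^{(k)}\|_{k,\infty}=o(\theta^{sk}).\tag{23}$$
Evaluate $\Delta^{[s+1]}t^{(k)}$ at $\omega+M^{*-k}\xi$, where $0\ne\omega\in\ker\mu$ and $|\xi|\le\eta$. Since $\Delta(\omega)\ne0$, relations (2), (11) and (23) give $t(\omega+M^{*-k}\xi)=o(\theta^{sk})$ uniformly in $\xi$. The points $M^{*-k}\xi$ cover a ball about the origin of radius comparable to $\theta^k$. So $t(\omega+x)=o(|x|^s)$, which means that $t\in\mathcal Z^s$. Now (23), Lemma 2(b) and (9) yield $\rho_\infty(T_{s+1})<\theta^s$.

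For the converse we follow the proof of [9, Theorem 17]. As there, take a continuous compactly supported function $\varphi$ with $\varphi(\alpha)=\delta_{\alpha0}$ on $\mathbb Z^d$, which is refinable with a mask $t_*\in\mathcal Z^0$, $t_*(0)=m$. We prove (21) for $n=s,s-1,\dots,0$, under the hypothesis
$$\|\nabla^{n+1}S_t^kf\|_\infty=O(\kappa^k\theta^{nk})\quad\text{for some }\kappa<1.\tag{24}$$
For $n=s$ this hypothesis follows from (22).

The entries of $(M^*)^{[n]}T_n-t_*I$ are in $\mathcal Z^0$, and they vanish at $0$ by (8). By (5), this matrix equals $H\sigma(I\otimes\Delta)$ with $H$ trigonometric. Hence
$$f_{n,k+1}-S_{t_*I}f_{n,k}=(M^{*k})^{[n]}S_H\nabla^{n+1}S_t^kf=O(\kappa^k).$$
By the refinement equation, the functions $\sum_\alpha(f_{n,k})_\alpha\,\varphi(M^k\cdot-\alpha)$ therefore converge uniformly to a bounded continuous function $F_n$. Since they interpolate $f_{n,k}$, we obtain (21). In particular, $\|\nabla^nS_t^kf\|_\infty=O(\theta^{nk})$, which is (24) for $n-1$ with $\kappa=\theta$. Finally, $S_t$ preserves constant sequences, so not all limits vanish. $\Diamond$

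## References

[1] W. Arveson, Notes on extensions of $C^*$-algebras, Duke Math. J. 44 (1977), 329–355.

[2] A. S. Cavaretta, W. Dahmen, C. A. Micchelli, Stationary subdivision, Mem. Amer. Math. Soc. 93 (1991), no. 453.

[3] M. Charina, Vector multivariate subdivision schemes: comparison of spectral methods for their regularity analysis, Appl. Comput. Harmon. Anal. 32 (2012), 86–108.

[4] M. Charina, C. Conti, T. Sauer, Regularity of multivariate vector subdivision schemes, Numer. Algorithms 39 (2005), 97–113.

[5] M. Charina, G. Dahl, Subdivision schemes, network flows and linear optimization, arXiv:1306.0685.

[6] M. Charina, T. Mejstrik, Multiple multivariate subdivision schemes: matrix and operator approaches, arXiv:1808.08050.

[7] D.-R. Chen, R.-Q. Jia, S. D. Riemenschneider, Convergence of vector subdivision schemes in Sobolev spaces, Appl. Comput. Harmon. Anal. 12 (2002), 128–149.

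[8] N. Dyn, Subdivision schemes in computer-aided geometric design, in: Advances in Numerical Analysis II, Clarendon Press, Oxford, 1992, 36–104.

[9] N. Dyn, M. Skopina, Decompositions of trigonometric polynomials with applications to multivariate subdivision schemes, Adv. Comput. Math. 38 (2013); arXiv:0907.4355. Statement numbers refer to the preprint of July 2009.

[10] B. Han, R.-Q. Jia, Multivariate refinement equations and convergence of subdivision schemes, SIAM J. Math. Anal. 29 (1998), 1177–1199.

[11] M. Hindry, Autour d'une conjecture de Serge Lang, Invent. Math. 94 (1988), 575–603.

[12] R. Pink, D. Roessler, On $\psi$-invariant subvarieties of semiabelian varieties and the Manin–Mumford conjecture, J. Algebraic Geom. 13 (2004), 771–798.

[13] T. Sauer, Multiple subdivision schemes, in: Curves and Surfaces, Lecture Notes in Comput. Sci. 6920, Springer, 2012.
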